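\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Th}{Th}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfk}{\mathbf k}
\newcommand{\fd}{\mathfrak d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The Keisler--Shelah theorem and countable saturation]{The Keisler--Shelah isomorphism theorem and countable saturation}
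\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C20, 03E35, 03E17}

\begin{document}

\begin{abstract}
We revisit a theorem of Golshani and Shelah which says that, consistently with the failure of the continuum hypothesis, elementarily equivalent ultraproducts of models of size at most $\aleph_1$ are isomorphic. We show that the theorem is false as stated, because its conclusion implies the continuum hypothesis. We give a short proof of a corrected version, in which the isomorphism is obtained directly from countable saturation, and we show that the correction is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Keisler \cite{keisler} showed that under the continuum hypothesis, $\CH$, elementarily equivalent models of size at most $2^{\aleph_0}$ in a countable language have isomorphic ultrapowers by any non-principal ultrafilter on $\omega$. Without $\CH$, there may be countable elementarily equivalent models for which no ultrafilter on $\omega$ works \cite{vive}. Golshani and Shelah \cite{gs1} and Goto \cite{goto} studied which forms of Keisler's theorem survive when the continuum is large.

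In \cite{gs2}, Golshani and Shelah consider sequences of pairs $(M_n,N_n)$ of models of size at most $\aleph_1$. A number $\bfk(n)$ records how long an Ehrenfeucht--Fra\"iss\'e game between $M_n$ and $N_n$ the second player can win, and the sequence is called an \emph{ultraproduct problem} if $\limsup_n\bfk(n)=\infty$. Their main result is \cite[Theorem 2.22]{gs2}.\footnote{Statements and numbering from \cite{gs2} refer to the arXiv version.} It asserts that if GCH holds and $\lambda>\cf(\lambda)=\aleph_1$, then some c.c.c.\ forcing of size $\lambda$ forces $2^{\aleph_0}=\lambda$ and the implication
\begin{equation}\label{iso}
\prod_{\cD}M_n\equiv\prod_{\cD}N_n\quad\Longrightarrow\quad\prod_{\cD}M_n\cong\prod_{\cD}N_n
\end{equation}
for all ultraproduct problems and all non-principal ultrafilters $\cD$ on $\omega$.

We do not prove this statement verbatim, because \emph{it is false}: whenever $\CH$ fails, there is an ultraproduct problem and an ultrafilter violating \eqref{iso}. We prove it for all problems in which only finitely many values of $\bfk$ occur infinitely often. This includes the case $\lim_n\bfk(n)=\infty$, and hence all ultrapowers. We also prove it for all problems when $\cD$ is a P-point. The assumptions on cardinal arithmetic are weakened to $\lambda^{\aleph_0}=\lambda$.

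Section \ref{positive} contains the proof. The plan, which is to cover the ultraproducts by $\aleph_1$ narrow slaloms and go back and forth one slalom at a time, is due to Golshani and Shelah \cite[Proposition 2.11]{gs2}. They work with an ordering of sequences of partial plays and construct upper bounds in it by a diagonal argument. We take the ultraproduct of the sets of partial isomorphisms. Then every stage of the construction, whether successor or limit, forth or back, consists of realizing one countable type. No strategies, diagonalization or chains of submodels are needed. We also replace their iteration of models of Martin's axiom by an iteration of the standard localization forcing.

Section \ref{negative} contains the counterexample. It shows that every problem excluded by our hypothesis on $\bfk$ has the same associated filter as a problem violating \eqref{iso}. We also characterize, in ZFC, the ultrafilters for which \eqref{iso} always holds.

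\section{Obtaining isomorphic ultraproducts}\label{positive}

All filters are on $\omega$ and contain the filter $\Fr$ of cofinite sets. In particular, ultrafilters are non-principal. For a filter $\cF$, we write $\forall_{\cF}n\,\phi(n)$ if $\{n:\phi(n)\}\in\cF$, and $\lim_{\cF}h=\infty$ if $\forall_{\cF}n\,(h(n)>i)$ for every $i<\omega$. Vocabularies are countable. We take them to be relational, since replacing functions and constants by their graphs affects neither \eqref{iso} nor the games of \cite{gs2}.

Besides \L o\'s's theorem, we use two textbook facts.
\begin{itemize}
\item \emph{Countable saturation} \cite[Theorem 6.1.1]{ck}. In an ultraproduct by a non-principal ultrafilter on $\omega$, every countable finitely satisfiable set of formulas with parameters is realized.
\item \emph{The Ehrenfeucht--Fra\"iss\'e theorem} \cite[Section 3.3]{hodges}. In a finite relational vocabulary there are, up to equivalence, finitely many sentences of quantifier rank at most $r$. Two models agree on them if and only if the second player wins the usual game with $r$ one-element rounds.
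\end{itemize}

We first recall the setting of \cite{gs2}, phrased in terms of winning positions.

\begin{definition}\label{problem}
Let $\bfm=\langle(M_n,N_n,\tau_n):n<\omega\rangle$, where $\emptyset=\tau_0\subseteq\tau_1\subseteq\cdots$ are finite vocabularies and $M_n,N_n$ are models of size at most $\aleph_1$ for their union. We regard $M_n$ and $N_n$ as disjoint.
\begin{enumerate}
\item $P^0_{n,k}$ is the set of partial $\tau_k$-isomorphisms from $M_n$ to $N_n$.
\item $P^{j+1}_{n,k}$ is the set of $p\in P^j_{n,k}$ such that, for each $w\subseteq M_n\cup N_n$ of size at most $k$, some $q\in P^j_{n,k}$ satisfies $p\subseteq q$ and $w\subseteq\dom(q)\cup\range(q)$.
\item $\bfk_{\bfm}(n)$ is the largest $k\leq n$ with $\emptyset\in P^{k+1}_{n,k}$. (The value $k=0$ always qualifies.)
\item $\bfm$ is an \emph{ultraproduct problem} if $\limsup_n\bfk_{\bfm}(n)=\infty$.
\end{enumerate}
\end{definition}

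The condition in (3) says that the second player wins the $\tau_k$-game with $k+1$ rounds and at most $k$ elements per round. So $\bfk_{\bfm}$ is exactly the sequence of \cite[Definition 2.4]{gs2}.

\begin{lemma}\label{ef}
For a filter $\cF$, we have $\lim_{\cF}\bfk_{\bfm}=\infty$ if and only if $\forall_{\cF}n\,(M_n\models\phi\Leftrightarrow N_n\models\phi)$ for every sentence $\phi$. In particular, for an ultrafilter $\cD$, we have $\lim_{\cD}\bfk_{\bfm}=\infty$ if and only if $\prod_{\cD}M_n\equiv\prod_{\cD}N_n$.
\end{lemma}

\begin{proof}
If $\bfk_{\bfm}(n)\geq k$, then $M_n$ and $N_n$ agree on the $\tau_k$-sentences of rank at most $k$. If $n\geq k$ and they agree on the finitely many $\tau_k$-sentences of rank at most $k(k+1)$, then $\bfk_{\bfm}(n)\geq k$.
\end{proof}

\begin{definition}
Let $h\in{}^\omega\omega$ and $\lim_{\cF}h=\infty$. An \emph{$h$-slalom} is a sequence $S$ of sets with $|S(n)|\leq h(n)$ for all $n$. It \emph{$\cF$-captures} a sequence $x$ if $\forall_{\cF}n\,(x(n)\in S(n))$. Let $\fd(h,\cF)$ be the least size of a family of $h$-slaloms such that each $x\in{}^\omega\omega$ is $\cF$-captured by one of them.
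\end{definition}

These are the usual localization cardinals; see \cite{slalom}. Clearly ${}^\omega\omega$ may be replaced by ${}^\omega H$ for any countably infinite set $H$. The next proposition is the model-theoretic part of the proof.

\begin{proposition}\label{main}
Suppose $\bfm$ is an ultraproduct problem, $\cD$ is an ultrafilter, $\lim_{\cD}\bfk_{\bfm}=\infty$ and $\fd(\bfk_{\bfm},\cD)\leq\aleph_1$. Then $\prod_{\cD}M_n\cong\prod_{\cD}N_n$.
\end{proposition}

\begin{proof}
Write $\bfk=\bfk_{\bfm}$. Since ${}^\omega\omega_1=\bigcup_{\gamma<\omega_1}{}^\omega\gamma$, a family of $\aleph_1$ many $\bfk$-slaloms suffices to $\cD$-capture all members of ${}^\omega\omega_1$. Mapping $\omega_1$ onto each $M_n\cup N_n$, we get $\bfk$-slaloms $S_\alpha$, for $\alpha<\omega_1$, such that $S_\alpha(n)\subseteq M_n\cup N_n$ and each member of $\prod_n(M_n\cup N_n)$ is $\cD$-captured by some $S_\alpha$. Put
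\[
P^j_n=P^j_{n,\bfk(n)},\qquad C^\alpha_n=\{p\in P^0_n:S_\alpha(n)\subseteq\dom(p)\cup\range(p)\},
\]
and form the ultraproduct
\[
(T,\leq,P^j,C^\alpha)_{j<\omega,\,\alpha<\omega_1}=\prod_{\cD}(P^0_n,\subseteq,P^j_n,C^\alpha_n)_{j<\omega,\,\alpha<\omega_1}.
\]
It is a partial order, and $P^0\supseteq P^1\supseteq\cdots$. Each $P^j$ is nonempty, since $\emptyset\in P^j_n$ whenever $\bfk(n)\geq j$. By Definition \ref{problem}(2) and \L o\'s's theorem, for all $j$ and $\alpha$,
\begin{equation}\label{ext}
\forall p\in P^{j+1}\ \ \exists q\in P^j\cap C^\alpha\ \ (p\leq q).
\end{equation}

By recursion on $\alpha<\omega_1$, let $p_\alpha\in T$ realize the countable set
\[
\{C^\alpha(v)\}\cup\{P^j(v):j<\omega\}\cup\{p_\beta\leq v:\beta<\alpha\}.
\]
By countable saturation, it is enough to satisfy each finite subset. For this, take the largest $j$ and $\beta$ occurring in it and apply \eqref{ext} to $p_\beta\in P^{j+1}$. If no $\beta$ occurs, use any member of $P^{j+1}$.

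Let $\langle p_\alpha(n):n<\omega\rangle$ represent $p_\alpha$, and define $f\subseteq\prod_{\cD}M_n\times\prod_{\cD}N_n$ by
\[
f=\{([x],[y]):\exists\alpha<\omega_1\ \forall_{\cD}n\ \ (x(n),y(n))\in p_\alpha(n)\}.
\]
The $p_\alpha$ increase, so any finitely many pairs in $f$ have a common witness $\alpha$. Each atomic formula, including equality, is a $\tau_{\bfk(n)}$-formula for $\cD$-almost all $n$, and for these $n$ the map $p_\alpha(n)$ preserves it and its negation. Hence $f$ is a partial isomorphism.

Every $x\in\prod_nM_n$ is $\cD$-captured by some $S_\alpha$. As $p_\alpha\in C^\alpha$, we have $x(n)\in\dom(p_\alpha(n))$ for $\cD$-almost all $n$, so $[x]\in\dom(f)$. Symmetrically, $f$ is onto.
\end{proof}

It remains to supply the slaloms. The coding argument and the localization forcing used for this are standard (see \cite{bj}), and we include the proofs.

\begin{lemma}\label{width}
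If $h\in{}^\omega\omega$ is finite-to-one on a set $A\in\cD$, then $\fd(h,\cD)\leq\fd(\id,\Fr)$.
\end{lemma}

\begin{proof}
Let $H$ be the countable set of finite partial functions from $\omega$ to $\omega$. An $\id$-slalom $S$ of subsets of $H$ gives an $h$-slalom
\[
S'(n)=\{t(n):t\in S(h(n)),\ n\in\dom(t)\}.
\]
For $x\in{}^\omega\omega$, define $x'\in{}^\omega H$ by $x'(i)=x\restriction\{n\in A:h(n)=i\}$. If $x'(i)\in S(i)$ for all but finitely many $i$, then $x(n)\in S'(n)$ for all but finitely many $n\in A$.
\end{proof}

\begin{proposition}\label{forcing}
Suppose $\lambda$ is infinite and $\lambda^{\aleph_0}=\lambda$. Some c.c.c.\ forcing $\mathbb P$ of size $\lambda$ forces $2^{\aleph_0}=\lambda$ and $\fd(\id,\Fr)\leq\aleph_1$.
\end{proposition}

\begin{proof}
Let $\mathbb Q$ consist of the $\id$-slaloms $s$ of subsets of $\omega$ for which $b_s=\sup_n|s(n)|$ is finite. A condition $t$ extends $s$ if $s(n)\subseteq t(n)$ for every $n$. If $b_s=b_t=b$ and $s\restriction 2b=t\restriction 2b$, then the pointwise union of $s$ and $t$ is a condition. So $\mathbb Q$ is c.c.c.

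The pointwise union of a generic filter is an $\id$-slalom, since the filter is directed. It $\Fr$-captures every $x\in{}^\omega\omega$ of the ground model, since any $s$ can be extended by adding $x(n)$ to $s(n)$ for all $n>b_s$.

Let $\mathbb P$ be the finite support iteration of length $\omega_1$ which adds $\lambda$ Cohen reals at the first step and forces with $\mathbb Q$ at every later step. It is c.c.c. Conditions in $\mathbb Q$ are coded by reals and $\lambda^{\aleph_0}=\lambda$, so the usual count of nice names gives $|\mathbb P|=\lambda$ and $2^{\aleph_0}=\lambda$ in the extension. Every real appears at a countable stage and is captured by the next generic slalom. Thus the $\aleph_1$ generic slaloms witness $\fd(\id,\Fr)\leq\aleph_1$.
\end{proof}

We can now state the corrected form of \cite[Theorem 2.22]{gs2}. Its assumption on $\lambda$ holds whenever GCH holds and $\cf(\lambda)>\aleph_0$.

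\begin{theorem}\label{corrected}
Suppose $\lambda$ is infinite and $\lambda^{\aleph_0}=\lambda$. Some c.c.c.\ forcing of size $\lambda$ forces the following.
\begin{enumerate}
\item $2^{\aleph_0}=\lambda$.
\item Let $\bfm$ be an ultraproduct problem and $\cD$ an ultrafilter with $\prod_{\cD}M_n\equiv\prod_{\cD}N_n$. If $\bfk_{\bfm}$ is finite-to-one on some member of $\cD$, then $\prod_{\cD}M_n\cong\prod_{\cD}N_n$.
\end{enumerate}
The finite-to-one condition in \textup{(2)} is automatic in each of these cases:
\begin{enumerate}
\item[(a)] only finitely many values of $\bfk_{\bfm}$ occur infinitely often, for example if $\lim_n\bfk_{\bfm}(n)=\infty$, or if $M_n\equiv N_n$ for all $n$;
\item[(b)] $\cD$ is a P-point.
\end{enumerate}
\end{theorem}

\begin{proof}
Use the forcing of Proposition \ref{forcing}. In (2), Lemma \ref{ef} gives $\lim_{\cD}\bfk_{\bfm}=\infty$ and Lemma \ref{width} gives $\fd(\bfk_{\bfm},\cD)\leq\aleph_1$, so Proposition \ref{main} applies.

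In case (a), let $i$ bound the values that occur infinitely often. Then $\bfk_{\bfm}$ is finite-to-one on $\{n:\bfk_{\bfm}(n)>i\}\in\cD$. Note that $M_n\equiv N_n$ implies $\bfk_{\bfm}(n)=n$. In case (b), $\bfk_{\bfm}$ is constant or finite-to-one on a member of $\cD$, and $\lim_{\cD}\bfk_{\bfm}=\infty$ rules out the first possibility.
\end{proof}

\begin{remark}
By a theorem of Bartoszy\'nski (see \cite[Section 2.3]{bj}), $\fd(\id,\Fr)$ is the cofinality of the null ideal. So clause (2) holds whenever that cofinality is $\aleph_1$.
\end{remark}

\section{An optimality result}\label{negative}

We now show that the extra condition in Theorem \ref{corrected} cannot be dropped, whatever forcing is used. For an unbounded $h\in{}^\omega\omega$, let $\cD_h$ be the filter generated by $\Fr$ and the sets $\{n:h(n)>i\}$. It is the least filter along which $h$ tends to infinity. The filter that \cite{gs2} associates with a problem $\bfm$ is $\cD_{\bfm}=\cD_{\bfk_{\bfm}}$.

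\begin{lemma}\label{large}
Suppose $h\in{}^\omega\omega$ takes infinitely many values infinitely often. Then there is an ultrafilter $\cD$ with $\lim_{\cD}h=\infty$ and $\fd(h,\cD)=2^{\aleph_0}$.
\end{lemma}

\begin{proof}
Let $v_0<v_1<\cdots$ be values that $h$ takes infinitely often. Choose non-principal ultrafilters $\cU$ and $\cU_i$, for $i<\omega$, with $h^{-1}\{v_i\}\in\cU_i$. Then
\[
\cD=\{A\subseteq\omega:\forall_{\cU}i\ (A\in\cU_i)\}
\]
is a non-principal ultrafilter and $\lim_{\cD}h=\infty$.

For $r\in{}^\omega2$, let $x_r(n)\in\omega$ code $r\restriction n$. Any two of these functions differ at all but finitely many $n$. Let $S$ be an $h$-slalom. It $\cU_i$-captures at most $v_i$ of the $x_r$, since otherwise $S(n)$ would have more than $v_i$ elements for some large $n$ with $h(n)=v_i$. If $S$ $\cD$-captures $x_r$, then it $\cU_i$-captures $x_r$ for some $i$. So $S$ $\cD$-captures only countably many of the $x_r$, and $2^{\aleph_0}$ slaloms are needed. That many clearly suffice.
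\end{proof}

Let $B_i$ be the countable structure with a \emph{point} for each member of $\omega$ and a \emph{block} for each member of $[\omega]^{\leq i}$. Its vocabulary consists of a predicate for the points and the membership relation between points and blocks. Structures of this kind come from Shelah \cite[Section 1]{vive}, and Goto \cite{goto} distinguishes their ultraproducts by the number of blocks needed to cover the points. We combine this invariant with an $\omega_1$-chain, in the spirit of \cite[Claim 2.2]{gs1}.

\begin{proposition}\label{converse}
Suppose $\cD$ is an ultrafilter, $\lim_{\cD}h=\infty$ and $\fd(h,\cD)>\aleph_1$. Then there is a model $M$ of size at most $\aleph_1$ such that $\prod_{\cD}M$ and $\prod_{\cD}B_{h(n)}$ are elementarily equivalent but not isomorphic.
\end{proposition}

\begin{proof}
Let $N=\prod_{\cD}B_{h(n)}$. Its blocks are represented by $h$-slaloms, and a point $[x]$ lies in a block $[S]$ exactly when $S$ $\cD$-captures $x$. So the points of $N$ cannot be covered by $\aleph_1$ blocks.

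Since $\lim_{\cD}h=\infty$, any finitely many points of $N$ lie in a common block. By countable saturation, so do any countably many. We can therefore choose an increasing chain $\langle K_\alpha:\alpha<\omega_1\rangle$ of countable elementary submodels of $N$ and blocks $b_\alpha\in K_{\alpha+1}$ such that every point of $K_\alpha$ lies in $b_\alpha$. Let $M=\bigcup_\alpha K_\alpha$. Then $\prod_{\cD}M\equiv M\equiv N$.

Every $\omega$-sequence of points of $M$ is contained in some $K_\alpha$. Hence the $\aleph_1$ blocks $[\langle b_\alpha,b_\alpha,\ldots\rangle]$ cover the points of $\prod_{\cD}M$, and so $\prod_{\cD}M\not\cong N$.
\end{proof}

\begin{theorem}\label{false}
Assume $2^{\aleph_0}>\aleph_1$, and let $k\in{}^\omega\omega$ take infinitely many values infinitely often. Then there are an ultraproduct problem $\bfm$ and an ultrafilter $\cD$ such that:
\begin{enumerate}
\item $\prod_{\cD}M_n\equiv\prod_{\cD}N_n$ but $\prod_{\cD}M_n\not\cong\prod_{\cD}N_n$;
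\item $\cD_{\bfm}=\cD_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
There are countably many sentences, so we can choose a strictly increasing $g\in{}^\omega\omega$ such that the truth value of each sentence in $B_{g(i)}$ is eventually constant. (This matters only for clause (2).) Let $h=g\circ k$. Take $\cD$ from Lemma \ref{large} and $M$ from Proposition \ref{converse}. Let $M_n=M$ and $N_n=B_{h(n)}$, and let $\tau_n$ be the whole vocabulary for $n>0$. Then (1) holds. By Lemma \ref{ef}, $\lim_{\cD}\bfk_{\bfm}=\infty$, so $\bfm$ is an ultraproduct problem.

By Lemma \ref{ef} again, $\cD_{\bfm}$ is generated by $\Fr$ and the sets
\[
E_\phi=\{n:B_{g(k(n))}\models\phi\},\qquad\phi\in\Th(M).
\]
Each $E_\phi$ is in $\cD$, so $k$ is unbounded on it. Thus $\phi$ holds in $B_{g(i)}$ for infinitely many $i$, hence for all large $i$, and $E_\phi\in\cD_k$. Conversely, let $\phi$ say that any $g(i)+1$ points lie in a common block. Then $\phi\in\Th(M)$ and $E_\phi=\{n:k(n)>i\}$. This proves (2).
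\end{proof}

Clause (1) refutes \cite[Theorem 2.22]{gs2} as stated. Clause (2) shows that, when $\CH$ fails, no hypothesis on the filter $\cD_{\bfm}$ which guarantees \eqref{iso} can cover more problems than case (a) of Theorem \ref{corrected}.

\begin{remark}
The error in \cite{gs2} is in Lemma 2.19, which uses Martin's axiom to capture any small family of functions by one $k$-slalom modulo $\cD_k$. For $k$ as in Theorem \ref{false}, the proof of Lemma \ref{large} shows that no $k$-slalom captures uncountably many of the $x_r$. In the forcing used there, an extension has to contain the weaker condition only on a set in $\cD_k$, so the union of a filter of conditions need not respect the width $k$. The error passes to \cite[Proposition 2.20]{gs2}: for such $k$, the cardinal $\fd(k,\cD_k)$ equals $2^{\aleph_0}$ in ZFC.
\end{remark}

Finally, Propositions \ref{main} and \ref{converse} together give an exact criterion.

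\begin{corollary}
For an ultrafilter $\cD$, the following are equivalent:
\begin{enumerate}
\item[(a)] the implication \eqref{iso} holds for every ultraproduct problem;
\item[(b)] $\fd(h,\cD)\leq\aleph_1$ whenever $\lim_{\cD}h=\infty$.
\end{enumerate}
These conditions hold for every ultrafilter if and only if $\CH$ holds.
\end{corollary}

\begin{proof}
By Lemma \ref{ef}, Proposition \ref{converse} gives (a)$\Rightarrow$(b) and Proposition \ref{main} gives (b)$\Rightarrow$(a). The last assertion follows from Lemma \ref{large} and the trivial bound $\fd(h,\cD)\leq2^{\aleph_0}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{bj}
T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{slalom}
M. A. Cardona, V. Gavalov\'a, D. A. Mej\'ia, M. Repick\'y and J. \v Supina, \emph{Slalom numbers}, arXiv:2406.19901.

\bibitem{ck}
C. C. Chang and H. J. Keisler, \emph{Model Theory}, third edition, North-Holland, 1990.

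\bibitem{gs1}
M. Golshani and S. Shelah, \emph{The Keisler--Shelah isomorphism theorem and the continuum hypothesis}, Fund. Math. 260 (2023), 59--66.

\bibitem{gs2}
M. Golshani and S. Shelah, \emph{The Keisler--Shelah isomorphism theorem and the continuum hypothesis II}, Monatsh. Math. 201 (2023), 789--801; arXiv:2112.15468.

\bibitem{goto}
T. Goto, \emph{Keisler's theorem and cardinal invariants}, arXiv:2109.04438.

\bibitem{hodges}
W. Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

\bibitem{keisler}
H. J. Keisler, \emph{Ultraproducts and saturated models}, Indag. Math. 26 (1964), 178--186.

\bibitem{vive}
S. Shelah, \emph{Vive la diff\'erence I: Nonisomorphism of ultrapowers of countable models}, in: Set Theory of the Continuum, MSRI Publications 26, Springer, 1992, 357--405.

\end{thebibliography}

\end{document}
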